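\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Partial permeability through a perforated wall]{Partial permeability through a perforated wall for the incompressible 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an ideal incompressible fluid outside a periodic array of small obstacles which concentrates on the unit segment. For smooth inclusions, Lacave and Masmoudi proved that the array is invisible above a critical spacing and impermeable below it. We determine the limit in every regime, including the critical one, for obstacles of arbitrary shape.

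The limit depends on one number $\kappa\in[0,\infty]$, the added mass of the array per unit length. For $0<\kappa<\infty$ the fluid crosses the segment, and the Bernoulli pressure jumps by $-\kappa\,\partial_t(u\cdot n)$. We compute $\kappa$ for all $C^1$ inclusions and for rhombi. For disks of diameter $\eps$ separated by $d_\eps$, it is the limit of $\pi\sqrt{\eps^3/(2d_\eps)}$. We also prove impermeability of a dense array on the square with no regularity assumption. Finally, for a generic bounded initial vorticity the limit systems have a unique global solution, so that no subsequence has to be extracted.
\end{abstract}

\tableofcontents

\section{Introduction}

The effect of a fine array of obstacles on a two-dimensional ideal flow was studied by Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} and by Lacave and Masmoudi \cite{LM}. These works exhibit two extreme regimes. Either the obstacles disappear in the limit, or they merge into a solid body. When the obstacles lie along a segment, the threshold between the two regimes depends on their shape.

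The purpose of this paper is to describe the whole transition in the case of the segment. At the threshold we find a wall with inertia. It lets the fluid and its vorticity through, but it resists any change of the normal velocity. The proof uses no information on the shape of the obstacles, so it also settles the extreme regimes for nonsmooth inclusions.

\subsection{The perforated domain}

Let $\Gamma=[0,1]\times\{0\}$ and $Q=[0,1]^2$. A family $(F_\eps)$ of compact sets is called a \emph{screen} if there are $\ell_\eps,h_\eps\to0$ and closed sets $F^\#_\eps\subset\R\times(-h_\eps,h_\eps)$, invariant under translation by $\ell_\eps e_1$, such that
\[
F^\#_\eps\cap\{h_\eps\le x_1\le1-h_\eps\}\subset F_\eps\subset F_\eps^\#\cap\{-h_\eps\le x_1\le 1+h_\eps\}.
\]
The fluid occupies $\R^2\setminus F_\eps$. The obstacles need not be regular, their shape may depend on $\eps$, and they may form several rows. The \emph{added mass} of the screen is
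\begin{equation}\label{kappa}
\kappa_\eps:=\inf_\chi\ \frac1{\ell_\eps}\int_{(0,\ell_\eps)\times\R}|\nabla\chi|^2\,dx\ \in[0,\infty].
\end{equation}
The infimum is over the smooth functions $\chi$, $\ell_\eps$-periodic in $x_1$, such that $\nabla(x_1+\chi)=0$ in a neighborhood of $F_\eps^\#$. We call them \emph{admissible}. The field $\nabla^\perp(x_1+\chi)$ is a flow which crosses the periodic array with unit mean speed.

The geometries of \cite{LM} are the following. Fix a compact connected set $\K\subset[-1,1]^2$ and distances $0<d_\eps\to0$, and put
\[
\ell_\eps=\eps+d_\eps,\qquad N_\eps=\Big\lfloor\frac{1+d_\eps}{\ell_\eps}\Big\rfloor,\qquad
z_{i,j}^\eps=(\tfrac\eps2,0)+\ell_\eps(i-1,j-1),\qquad \K^\eps_{i,j}=z^\eps_{i,j}+\tfrac\eps2\K .
\]
The inclusions are distributed on the segment or on the square:
\begin{equation}\label{lattice}
F_\eps^{\rm row}=\bigcup_{1\le i\le N_\eps}\K_{i,1}^\eps,\qquad F_\eps^{\rm sq}=\bigcup_{1\le i,j\le N_\eps}\K^\eps_{i,j}.
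\end{equation}
The family $(F_\eps^{\rm row})$ is a screen.

\subsection{The Euler equations and former results}

We write the Biot--Savart law in a form which makes sense for rough obstacles. Let $\dot H^1$ be the space of functions with gradient in $L^2(\R^2)$, modulo constants, with scalar product $(\zeta,\xi)=\int\nabla\zeta\cdot\nabla\xi$ and norm $\|\cdot\|$. For a compact set $F\subset B_2$, define
\[
D_F=\{\zeta\in C^\infty(\R^2):\ \nabla\zeta\text{ has compact support in }\R^2\setminus F\}.
\]
Let $V_F$ be the closure of $D_F$ in $\dot H^1$, and let $P_F$ be the orthogonal projection on $V_F$. This is the Leray projection, written on stream functions.

For $\omega\in L^1\cap L^\infty(\R^2)$, let $K_{\R^2}[\omega]=\nabla^\perp\psi_0$ be the velocity in the whole plane, where $\psi_0$ has zero mean on $B_4$. Fix $\eta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and set
\begin{equation}\label{BS}
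\Psi=\eta\psi_0,\qquad K_F[\omega]=K_{\R^2}[\omega]+\nabla^\perp(P_F\Psi-\Psi).
\end{equation}
The stream function $\psi=(1-\eta)\psi_0+P_F\Psi$ of this field satisfies
\begin{equation}\label{weakpsi}
\int\nabla\psi\cdot\nabla\zeta=-\int\omega\zeta\qquad\text{for all }\zeta\in D_F\cap C_c^\infty(\R^2).
\end{equation}
Thus, for smooth obstacles and $\omega=0$ on $F$, we recover the usual velocity, extended by zero. It is tangent to the boundary, has curl $\omega$, decays at infinity, and has no circulation around any obstacle.

Given a Biot--Savart law $K$ and $\omega_0\in L^\infty_c(\R^2)$, a \emph{weak solution} is a weakly continuous map $\omega:[0,\infty)\to L^2(\R^2)$ such that
\begin{equation}\label{Euler}
\partial_t\omega+\dv(u\omega)=0\ \text{ in }\mathcal D'((0,\infty)\times\R^2),\qquad u=K[\omega],\qquad\omega(0)=\omega_0,
\end{equation}
and $\|\omega(t)\|_{L^p}\le\|\omega_0\|_{L^p}$ for $p=1,2,\infty$ and all $t$. For $K=K_F$ with smooth $F$, these are the solutions of Yudovich \cite{Yud} and Kikuchi \cite{Kik}. For rough obstacles, see \cite{GVL} and Section~\ref{sec:rough}. Throughout the paper, \emph{$(u^\eps,\omega^\eps)$ is any weak solution for $K_{F_\eps}$ with initial vorticity $\omega_0\one_{\R^2\setminus F_\eps}$.}

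Let us recall what is known. Suppose that $\partial\K$ is $C^{1,\beta}$ and has a contact of order $1+\gamma$ with the vertical lines at $(\pm1,0)$. By \cite[Theorem 1.2]{LM}, the row is invisible if $d_\eps/\eps^{2+1/\gamma}\to\infty$. If this ratio tends to $0$, a subsequence converges weakly to an Euler flow outside $\Gamma$. By \cite[Theorem 1.1]{LM}, the corresponding ratio for the square is $d_\eps/\eps$.

Lacave and Wang \cite{LW} proved that a row of inclusions with corners is invisible if $\eps|\ln d_\eps|\to0$. They asked whether such inclusions can produce an impermeable segment, or an impermeable square (questions (2) and (3) in \cite{LW}). The critical regime on the square was treated by Hillairet, Lacave and Wu \cite{HLW} for small volume fraction. Duerinckx and Gloria \cite{DG} treated periodic media of arbitrary volume fraction, under a non-degeneracy assumption on the limit. To our knowledge, the critical regime on the segment has not been treated for the Euler equations.

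\subsection{Main result}

\subsubsection{Case of the segment}

For $0<\kappa<\infty$, set
\[
V_\kappa=\{\zeta\in\dot H^1:\ \zeta|_\Gamma\in H^1(0,1)\},\qquad a_\kappa(\zeta,\xi)=(\zeta,\xi)+\kappa\int_\Gamma\partial_1\zeta\,\partial_1\xi\,dx_1 .
\]
Set also $V_0=\dot H^1$, $V_\infty=V_\Gamma$ and $a_0=a_\infty=(\cdot,\cdot)$. Define $P_\kappa\Psi\in V_\kappa$ by
\[
a_\kappa(P_\kappa\Psi,\zeta)=(\Psi,\zeta)\qquad\text{for all }\zeta\in V_\kappa,
\]
and define $K_\kappa$ by \eqref{BS} with $P_\kappa$ in place of $P_F$. We denote by $(E_\kappa)$ the system \eqref{Euler} with $K=K_\kappa$.

Then $(E_0)$ is the Euler system in the plane, and $(E_\infty)$ is the Euler system outside $\Gamma$ with zero circulation. For $0<\kappa<\infty$, we have $\dv u=0$ and $\curl(u+\kappa u_2e_2\delta_\Gamma)=\omega$ in $\R^2$. Hence $(E_\kappa)$ can be written
\[
\partial_t\big(u+\kappa u_2e_2\delta_\Gamma\big)+\omega u^\perp+\nabla B=0 .
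\]
For a piecewise smooth solution, this is the Euler system off $\Gamma$, with $B=p+\frac12|u|^2$, together with the transmission conditions
\begin{equation}\label{jump}
[u_2]=0,\qquad[u_1]=\kappa\,\partial_1u_2,\qquad\big[p+\tfrac12|u|^2\big]=-\kappa\,\partial_tu_2\qquad\text{on }\Gamma .
\end{equation}
Brackets denote the upper value minus the lower value.

\begin{theorem}\label{th:screen}
Let $(F_\eps)$ be a screen and let $\omega_0\in L^\infty_c(\R^2)$. Assume that $\kappa_\eps\to\kappa\in[0,\infty]$. Then every sequence $\eps\to0$ has a subsequence along which the following holds for all $T>0$, where $(u,\omega)$ is a weak solution of $(E_\kappa)$ with initial vorticity $\omega_0$.
\begin{enumerate}
\item[(i)] $\omega^\eps\to\omega$ in $C([0,T];L^q(\R^2))$ for $1\le q<\infty$, and $u^\eps\to u$ in $C([0,T];L^p_\loc(\R^2))$ for $1\le p<2$.
\item[(ii)] If $\kappa=0$ or $\kappa=\infty$, then $u^\eps\to u$ in $C([0,T];L^2_\loc(\R^2))$.
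\item[(iii)] If $0<\kappa<\infty$, then $|u^\eps(t)|^2dx\wto|u(t)|^2dx+\kappa|u_2(t)|^2\delta_\Gamma$ as Radon measures, for every $t$.
\end{enumerate}
Conversely, suppose that $K_{\R^2}[\omega_0]$ is not tangent to $\Gamma$. If $u^\eps(0)$ converges in $\mathcal D'(\R^2)$, then $\kappa_\eps$ converges in $[0,\infty]$.
\end{theorem}

Since $[0,\infty]$ is compact, this lists all the possible limits. The next result gives $\kappa$ for the row $F_\eps^{\rm row}$.

\begin{theorem}\label{th:value}
Let $F_\eps=F_\eps^{\rm row}$ and $\kappa\in[0,\infty]$.
\begin{enumerate}
\item[(i)] Let $\K$ be bounded by a $C^1$ Jordan curve. Put $g(y)=2-\diam(\K\cap\{x_2=y\})$, with $g(y)=\infty$ if this section is empty. Then $\kappa_\eps\to\kappa$ if and only if
\[
I_\eps:=\eps\int_{-1}^1\frac{dy}{g(y)+2d_\eps/\eps}\longrightarrow\kappa .
\]
\item[(ii)] For any $\K$ containing $(\pm1,0)$, we have $\kappa_\eps\to\infty$ if $\eps|\ln d_\eps|\to\infty$.
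\item[(iii)] Let $\K$ be the rhombus with vertices $(\pm1,0)$ and $(0,\pm\tan\frac\alpha2)$, where $0\le\alpha\le\frac\pi2$. Then $\kappa_\eps\to\kappa$ if and only if $\frac{2}{\pi-\alpha}\,\eps|\ln d_\eps|\to\kappa$.
\end{enumerate}
\end{theorem}

For example, suppose that $g$ vanishes only at $0$, with $g(y)\sim2\rho|y|^{1+\gamma}$, and that $d_\eps/\eps^{2+1/\gamma}\to\lambda\in[0,\infty]$. Rescaling the integral $I_\eps$ gives
\[
\kappa=\frac{\pi/(1+\gamma)}{\sin(\pi/(1+\gamma))}\ \rho^{-\frac1{1+\gamma}}\ \lambda^{-\frac\gamma{1+\gamma}} .
\]
The cases $\lambda=\infty$ and $\lambda=0$ are those of \cite{LM}. For disks, $d_\eps/\eps^3\to\lambda$ gives $\kappa=\pi/\sqrt{2\lambda}$. If $\{g=0\}$ has length $m>0$ and $d_\eps/\eps^2\to\lambda$, then $\kappa=m/(2\lambda)$. Part (ii) answers question (2) of \cite{LW}, and part (iii) shows that the condition $\eps|\ln d_\eps|\to0$ of \cite{LW} is sharp.

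\subsubsection{Case of the square}

Let $\theta=1-|\K|/4$. Define $\omega_0^*=\theta\omega_0$ in $Q$ and $\omega_0^*=\omega_0$ outside $Q$.

\begin{theorem}\label{th:square}
Let $F_\eps=F_\eps^{\rm sq}$, where $\K\subset[-1,1]^2$ is any compact connected set, and let $\omega_0\in L^\infty_c(\R^2)$.
\begin{enumerate}
\item[(i)] If $d_\eps/\eps\to\infty$, then $(u^\eps,\omega^\eps)$ converges to the Yudovich solution in the plane, in the sense of Theorem~\ref{th:screen}\,(i)--(ii).
\item[(ii)] Suppose that $d_\eps/\eps\to0$ and $(\pm1,0),(0,\pm1)\in\K$. Then, up to a subsequence, $u^\eps\to u$ in $C([0,T];L^2_\loc(\R^2))$ for all $T$, and $\omega^\eps(t)\wto\omega(t)$ in $L^2$ for all $t$. Here $(u,\omega)$ is a weak solution for $K_Q$ with initial vorticity $\omega_0^*$. In particular $u=0$ in $Q$, and the circulation of $u$ around $Q$ equals $\theta\int_Q\omega_0$ at all times.
\end{enumerate}
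\end{theorem}

Part (ii) answers question (3) of \cite{LW}, and it replaces the weak convergence of the velocity in \cite{LM} by strong convergence. It also amends one point of \cite[Theorem 1.1(ii)]{LM}, where the circulation is stated to be zero. That is correct when $\theta\int_Q\omega_0=0$. In general, the vorticity trapped in the pores contributes.

\subsubsection{Convergence of the whole family}

The subsequences above, like those in \cite{LM}, are due to the lack of a uniqueness theorem for the limit. The velocity may be unbounded at the endpoints of $\Gamma$ and at the corners of $Q$, and for finite $\kappa>0$ it is discontinuous across $\Gamma$. The uniqueness results that we know near nonconvex corners assume a sign condition, or that the vorticity stays constant near the singular part of the boundary; see \cite{Lac,LZ} and the discussion in \cite{AN}. For most data, neither assumption is needed. Consider the complete metric space
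\[
\mathcal X=\{\omega_0\in L^2(\R^2):\ |\omega_0|\le M\one_{B_R}\},\qquad M,R>0,
\]
with the $L^2$ distance.

\begin{theorem}\label{th:generic}
For each $\kappa\in[0,\infty]$ there is a dense $G_\delta$ subset of $\mathcal X$ on which $(E_\kappa)$ has exactly one global weak solution. For these data, Theorem~\ref{th:screen} holds without extraction, for every screen with $\kappa_\eps\to\kappa$. The same is true for the limit system and the convergence in Theorem~\ref{th:square}\,(ii).
\end{theorem}

Several ingredients have a long history in linear problems. Up to normalization, $\kappa_\eps$ is the blockage coefficient of potential flow theory \cite{Tuck}. For the velocity potential, the linearization of \eqref{jump} is the transmission condition of the Neumann sieve \cite{SP,Dam,DV}. For the stream function, $a_\kappa$ is the energy of a thin, highly conducting layer \cite{PS}. The gap integral $I_\eps$ goes back to Keller \cite{Kel}. Propositions~\ref{pr:screen} and \ref{pr:square} below are statements of $\Gamma$-convergence \cite{DM}. As in \cite{LM}, we reduce the evolution problem to a time-independent one.

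The deduction of generic uniqueness from a dense set of regular solutions is a classical Baire argument. It was recently used by Galeati \cite{Gal} for the Euler equations with $L^2$ data. In our setting, smooth data are not known to give regular solutions, and the main step is to construct such a dense set.

The paper is organized as follows. Section~\ref{sec:conv} derives Theorems~\ref{th:screen} and \ref{th:square} from two time-independent propositions. Section~\ref{sec:screen} proves the proposition on screens. Section~\ref{sec:lattice} proves the proposition on the square and Theorem~\ref{th:value}. Section~\ref{sec:generic} proves Theorem~\ref{th:generic}. Section~\ref{sec:final} contains some extensions and states what is left open.

\medskip
\noindent{\it Notations:} $B_r$ is the disk of radius $r$ centered at $0$, and $\delta_\Gamma$ is the length measure on $\Gamma$. Elements of $\dot H^1$ are normalized to have zero mean on $B_1$ when we take limits in $L^2_\loc$. We use the standard facts that $V_\Gamma$ is the set of $\zeta\in\dot H^1$ with constant trace on $\Gamma$, and that $V_Q$ is the set of those which are constant on $Q$. The index $\eps$ is often omitted from $\ell_\eps,h_\eps,d_\eps$.

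\section{Proof of convergence}\label{sec:conv}

\subsection{A priori estimates}

Let $K$ be any of the laws $K_F$, $K_\kappa$, and let $P$ be the corresponding operator. We have $\|P\Psi\|\le\|\Psi\|$, so
\[
\|K[\omega]-K_{\R^2}[\omega]\|_{L^2(\R^2)}\le2\|\Psi\|\le C\|K_{\R^2}[\omega]\|_{L^2(B_4)} .
\]
The function $P\Psi-\Psi$ is harmonic outside $F$ (outside $\Gamma$ for $P_\kappa$). The usual bounds for $K_{\R^2}$ therefore give, with constants independent of $K$,
\begin{gather}
\|K[\omega]\|_{L^2(B_r)}\le C_r\|\omega\|_{L^1\cap L^\infty},\qquad\|K[\omega]\|_{L^\infty(\R^2\setminus B_3)}\le C\|\omega\|_{L^1\cap L^\infty},\label{est1}\\
\|K[\omega]\|_{L^2(B_r)}\le C_r\|\omega\|_{L^2}\quad\text{if }\supp\omega\subset B_r.\label{est2}
\end{gather}
If $\omega_n\wto\omega$ in $L^2$ with supports in a fixed disk, then $K_{\R^2}[\omega_n]\to K_{\R^2}[\omega]$ in $L^2_\loc$ by Rellich's theorem. Hence $\Psi_n\to\Psi$ in $\dot H^1$ and $K[\omega_n]\to K[\omega]$ in $L^2_\loc$.

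We use the following renormalization theorem of Ambrosio \cite{Amb}, due to DiPerna and Lions \cite{DL} for Sobolev fields. \emph{Let $O$ be open and let $u\in L^1_\loc(\R;BV_\loc(O))$ be divergence free. If $w$ is a bounded solution of $\partial_tw+\dv(uw)=0$ in $\R\times O$, then so is $\beta(w)$ for every $\beta\in C^1$.} A weakly continuous solution starting at time $t_0$ is covered by this statement: extend it by $w(t_0)$, and extend $u$ by $0$, for $t<t_0$.

Let $\omega$ be a weak solution with $\supp\omega_0\subset\overline{B_R}$, $R\ge4$. Let $C_0$ be the bound for $|u|$ outside $B_3$ given by \eqref{est1}. In $\{|x|>2\}$ the velocity is locally $H^1$, so $|\omega|$ solves the transport equation there. Test it with $\varphi(|x|-R-C_0t)$, where $\varphi$ is bounded, nondecreasing and zero on $(-\infty,0]$. We get $\supp\omega(t)\subset\overline{B_{R+C_0t}}$. By \eqref{Euler} and \eqref{est1}, it follows that for $s,t\le T$,
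\begin{equation}\label{time}
\Big|\int(\omega(t)-\omega(s))\varphi\Big|\le C_1|t-s|\,\|\nabla\varphi\|_{L^2}.
\end{equation}
The constants $C_0$ and $C_1$ depend only on $R$, $T$ and $\|\omega_0\|_{L^1\cap L^\infty}$.

\subsection{The limit systems}

Here $K=K_\kappa$ and $S=\Gamma$, or $K=K_Q$ and $S=\partial Q$. Let $\Sigma$ be the set of endpoints or corners of $S$.

\begin{lemma}\label{lem:reg}
Every point of $\R^2\setminus\Sigma$ is the center of a disk $D$ with the following properties. On each component of $D\setminus S$, the field $u=K[\omega]$ is $H^1$ and log-Lipschitz, with norms at most $C\|\omega\|_{L^1\cap L^\infty}$. Its normal component is continuous across $S$. If $\omega\in C^{0,\alpha}(\R^2)$, then $u$ is Lipschitz on each component, with norm at most $C_\alpha\|\omega\|_{L^1\cap C^{0,\alpha}}$.
\end{lemma}

\begin{proof}
Off $S$, or if $\kappa=0$, this is interior regularity. Consider a point of $S\setminus\Sigma$, on the axis $x_2=0$. Let $\psi$ be the stream function and $f$ its trace. We shrink $D$ at each step.

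We claim that $f\in C^{2,1/2}$. In the impermeable cases $f$ is constant. If $0<\kappa<\infty$, then
\[
\int\nabla\psi\cdot\nabla\zeta+\kappa\int_\Gamma f'\partial_1\zeta=-\int\omega\zeta
\]
for all $\zeta\in V_\kappa$ supported in $D$. Difference quotients in $x_1$ give $\partial_1\nabla\psi\in L^2$ and $f''\in L^2$, so $f\in C^{1,1/2}$. By boundary regularity for the Dirichlet problem \cite[Corollary 8.36]{GT}, $\psi$ is $C^{1,1/2}$ up to $\Gamma$ on each side. The equation gives $\kappa f''=-[\partial_2\psi]$, which proves the claim.

On each fluid side, $\psi-f(x_1)$ vanishes on $S$ and has the bounded Laplacian $\omega-f''$. Odd reflection gives the first assertions. The boundary Schauder estimate gives the last one. Inside $Q$ we have $u=0$.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $\omega$ be a bounded, weakly continuous solution of \eqref{Euler} for one of these laws, with compact support locally in time. Then $\omega\in C([0,\infty);L^2)$ and all its $L^p$ norms are constant.
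\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reg}, $u\in L^\infty_\loc([0,\infty);BV_\loc(\R^2\setminus\Sigma))$. So $\beta(\omega)$ solves the equation outside $\Sigma$, where we take $\beta(0)=0$. A cutoff at distance $r$ from $\Sigma$ produces an error at most $C\int_0^T\|u\|_{L^2(\{\dist(\cdot,\Sigma)<2r\})}dt$, which tends to $0$. Hence, for every $t_0$, we have $\int\beta(\omega(t))=\int\beta(\omega(t_0))$ for almost every $t>t_0$. This integral is therefore constant. The choice $\beta(s)=s^2$ gives the strong continuity.
\end{proof}

\subsection{The key propositions}

\begin{proposition}\label{pr:screen}
Let $(F_\eps)$ be a screen with $\kappa_\eps\to\kappa$, and let $(V,a)=(V_\kappa,a_\kappa)$.
\begin{enumerate}
\item[(a)] Let $\zeta_\eps\in V_{F_\eps}$ satisfy $\zeta_\eps\wto\zeta$ in $\dot H^1$ and $|\nabla\zeta_\eps|^2dx\wto\mu$ along a sequence $\eps\to0$. Then $\zeta\in V$ and
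\[
\mu\ge|\nabla\zeta|^2dx+\kappa|\partial_1\zeta|^2\delta_\Gamma ,
\]
where the last term is omitted if $\kappa\in\{0,\infty\}$.
\item[(b)] For every $\zeta$ in a dense subset of $(V,a)$, there are $\zeta_\eps\in V_{F_\eps}$ with $\zeta_\eps\wto\zeta$ and $\limsup\|\zeta_\eps\|^2\le a(\zeta,\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pr:square}
Statements {\rm(a)} and {\rm(b)} hold for $F_\eps^{\rm sq}$, with $a=(\cdot,\cdot)$ and without the term on $\Gamma$. Here $V=\dot H^1$ in case {\rm(i)} of Theorem~\ref{th:square}, and $V=V_Q$ in case {\rm(ii)}.
\end{proposition}

\subsection{Passing to the limit}\label{sec:limit}

We prove Theorems~\ref{th:screen} and \ref{th:square} together. Let $P$ and $K$ be associated with $(V,a)$.

\smallskip
\noindent{\bf Step 1: convergence of the projections.}
Let $\Psi_\eps\to\Psi$ in $\dot H^1$. The function $\phi_\eps=P_{F_\eps}\Psi_\eps$ minimizes $\|\zeta\|^2-2(\Psi_\eps,\zeta)$ over $V_{F_\eps}$. Extract limits $\phi$ of $\phi_\eps$ and $\mu$ of $|\nabla\phi_\eps|^2dx$. By (a), $\phi\in V$ and $a(\phi,\phi)\le\mu(\R^2)\le\liminf\|\phi_\eps\|^2$. Comparing with the sequences given by (b), we see that $\phi$ minimizes $a(\zeta,\zeta)-2(\Psi,\zeta)$ over $V$. So $\phi=P\Psi$, and
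\[
\|\phi_\eps\|^2=(\Psi_\eps,\phi_\eps)\longrightarrow(\Psi,\phi)=a(\phi,\phi).
\]
Consequently equality holds in (a). When $a=(\cdot,\cdot)$, the convergence of $\phi_\eps$ is strong.

For a screen, $\phi_\eps-\Psi_\eps$ is harmonic outside $F_\eps$. Hence $\nabla\phi_\eps\to\nabla\phi$ in $L^2_\loc(\R^2\setminus\Gamma)$. Since $\nabla\phi_\eps$ is bounded in $L^2$, it also converges in $L^p_\loc(\R^2)$ for $p<2$.

\smallskip
\noindent{\bf Step 2: compactness.}
By \eqref{time} and Ascoli's theorem, a subsequence of $\omega^\eps$ converges to some $\omega$ in the weak topology of $L^2$, locally uniformly in time. Put $u=K[\omega]$, so that $u\in C([0,\infty);L^2_\loc)$.

If $t_\eps\to t$, then $\omega^\eps(t_\eps)\wto\omega(t)$, and the associated functions $\Psi_\eps$ converge in $\dot H^1$. By Step 1 and \eqref{BS}, $u^\eps(t_\eps)\to u(t)$ in $L^p_\loc$ for $p<2$, and in $L^2_\loc$ if $a=(\cdot,\cdot)$. This gives the stated uniform convergence of the velocities. Since $u^\eps=\nabla^\perp\phi_\eps$ in $B_3$, the equality in (a) gives Theorem~\ref{th:screen}\,(iii).

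\smallskip
\noindent{\bf Step 3: the limit equation.}
The product $u^\eps\omega^\eps$ converges to $u\omega$ in distributions, so \eqref{Euler} holds. By Lemma~\ref{lem:cons}, $\omega$ is a weak solution.

In Theorem~\ref{th:screen} and in Theorem~\ref{th:square}\,(i), we have $|F_\eps|\to0$, so $\omega(0)=\omega_0$. For $t_\eps\to t$,
\[
\|\omega^\eps(t_\eps)\|_{L^2}\le\|\omega_0\|_{L^2}=\|\omega(t)\|_{L^2}.
\]
Thus $\omega^\eps\to\omega$ in $C([0,T];L^2)$. The bounds on the size and the support extend this to every $L^q$ with $q<\infty$. When the limit is $(E_0)$, Yudovich's uniqueness theorem makes the extraction unnecessary.

In Theorem~\ref{th:square}\,(ii), $\one_{\R^2\setminus F_\eps}$ converges weakly to $\theta$ in $Q$ and to $1$ outside. So $\omega(0)=\omega_0^*$. Since $u=0$ in $Q$, the vorticity is stationary there. Let $\zeta\in C_c^\infty(\R^2)$ equal $1$ near $Q$. By \eqref{weakpsi}, the circulation around $Q$ is
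\[
-\int_{\R^2\setminus Q}(\omega\zeta+u\cdot\nabla^\perp\zeta)=\int_Q\omega=\theta\int_Q\omega_0 .
\]

\smallskip
\noindent{\bf Step 4: the converse.}
Suppose that $u^\eps(0)$ converges and that $\kappa_\eps$ has two limit points $\kappa<\kappa'$. Let $\Psi$ be associated with $\omega_0$. By Step 2, $P_\kappa\Psi=P_{\kappa'}\Psi=:\phi$.

The function $\phi$ is constant on $\Gamma$. This is clear if $\kappa'=\infty$. Otherwise, testing both equations with $\phi$ gives $(\kappa'-\kappa)\int_\Gamma|\partial_1\phi|^2=0$. It follows that $(\phi,\zeta)=a_\kappa(\phi,\zeta)=(\Psi,\zeta)$ for all $\zeta\in V_\kappa$. Since $V_\kappa$ is dense in $\dot H^1$, we get $\Psi=\phi$. Hence $K_{\R^2}[\omega_0]$ is tangent to $\Gamma$, a contradiction. \qed

\section{Partial permeability of a screen}\label{sec:screen}

This section proves Proposition~\ref{pr:screen}. Put $\delta=2h+\sqrt\ell$, so that $\delta\to0$ and $\ell/\delta\to0$. Let $L=\R\times(-\delta,\delta)$ and $Y=(0,\ell)\times\R$.

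\subsection{Cell problem estimates}

For an $\ell$-periodic function $\chi$, let $\bar\chi(x_2)$ be its mean in $x_1$.

\begin{lemma}\label{lem:loc}
Let $\chi$ be smooth and $\ell$-periodic on $L$, with $\nabla(x_1+\chi)=0$ near $F_\eps^\#$. Then there is an admissible $\tilde\chi$, with $\nabla\tilde\chi$ supported in $L$, such that
\[
\|\nabla\tilde\chi\|_{L^2(Y)}\le(1+\ell/\delta)\|\nabla\chi\|_{L^2(Y\cap L)}.
\]
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(-\delta,\delta)$ with $0\le\vartheta\le1$, $\vartheta=1$ on $[-\delta/2,\delta/2]$ and $|\vartheta'|\le3/\delta$. Set
\[
\tilde\chi=\bar\chi(0)+\int_0^{x_2}\vartheta\bar\chi'+\vartheta(x_2)(\chi-\bar\chi).
\]
Then $\tilde\chi=\chi$ for $|x_2|\le\delta/2$, so $\tilde\chi$ is admissible. The gradients of the last two terms are orthogonal in $L^2(Y)$, and the gradients of $\bar\chi$ and $\chi-\bar\chi$ are orthogonal in $L^2(Y\cap L)$. The estimate follows from Wirtinger's inequality $\|\chi-\bar\chi\|_{L^2(Y\cap L)}\le\frac\ell{2\pi}\|\partial_1\chi\|_{L^2(Y\cap L)}$.
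\end{proof}

The next lemma turns any transition from $0$ to $1$ along the screen into a periodic competitor. No cutoff near the obstacles is involved, which is why their shape plays no role.

\begin{lemma}\label{lem:per}
Let $s<s'$ and $Z\in C^\infty(L)$. Suppose that $Z=0$ for $x_1\le s$, that $Z=1$ for $x_1\ge s'$, and that $\nabla Z=0$ near $F_\eps^\#$. Then
\[
\kappa_\eps\le(1+\ell/\delta)^2(s'-s+\ell)\int_L|\nabla Z|^2 .
\]
\end{lemma}

\begin{proof}
The locally finite sum
\[
X(x)=\ell\sum_{k\ge0}Z(x-k\ell e_1)+\ell\sum_{k<0}\big(Z(x-k\ell e_1)-1\big)
\]
satisfies $X(x+\ell e_1)=X(x)+\ell$, and $\nabla X=0$ near $F_\eps^\#$. At each point, at most $1+(s'-s)/\ell$ terms have a nonzero gradient. By the Cauchy--Schwarz inequality,
\[
\frac1\ell\int_{Y\cap L}|\nabla X|^2\le(s'-s+\ell)\int_L|\nabla Z|^2 .
\]
The function $\chi=X-x_1$ is periodic, so $\int_{Y\cap L}|\nabla\chi|^2=\int_{Y\cap L}|\nabla X|^2-|Y\cap L|$. Now apply Lemma~\ref{lem:loc}.
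\end{proof}

\subsection{Lower bound}

We prove (a). Lower semicontinuity gives $\mu\ge|\nabla\zeta|^2dx$. So we may assume $\kappa>0$, and it remains to study the restriction of $\mu$ to $\Gamma$. By density we may also assume $\zeta_\eps\in D_{F_\eps}$.

Let $f$ be the trace of $\zeta$ on $\Gamma$. The trace operator is compact, so along a subsequence $\zeta_\eps(s,0)\to f(s)$ for almost every $s\in(0,1)$. The functions $A_\eps(s)=\int_\R|\partial_2\zeta_\eps(s,x_2)|^2dx_2$ are bounded in $L^1(0,1)$. By Fatou's lemma, for almost every pair $0<s<s'<1$ there is a further subsequence along which $A_\eps(s)+A_\eps(s')$ is bounded. Along it,
\[
\sup_{|x_2|\le\delta}|\zeta_\eps(s,x_2)-f(s)|\le|\zeta_\eps(s,0)-f(s)|+\sqrt{\delta A_\eps(s)}\longrightarrow0,
\]
and likewise at $s'$.

Suppose $f(s)\ne f(s')$ and let $\sigma>0$. Choose a smooth $H:\R\to[0,1]$, equal to $0$ near $f(s)$ and to $1$ near $f(s')$, with $|H'|\le(1+\sigma)/|f(s')-f(s)|$. On $L$, define $Z=H(\zeta_\eps)$ for $s\le x_1\le s'$, and extend it by $0$ on the left and by $1$ on the right. For small $\eps$, this function is constant near each of the two cuts, hence smooth. The sets $F_\eps$ and $F_\eps^\#$ coincide between the cuts, so Lemma~\ref{lem:per} applies. Letting $\eps\to0$ and then $\sigma\to0$, we get
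\begin{equation}\label{low}
\kappa\,|f(s')-f(s)|^2\le(s'-s)\,\mu([s,s']\times\{0\}).
\end{equation}

If $\kappa=\infty$, then $f$ is constant and $\zeta\in V_\Gamma$. If $\kappa<\infty$, we integrate \eqref{low} and obtain, for almost every $t\in(0,1)$,
\[
\kappa\int_0^{1-t}\frac{|f(s+t)-f(s)|^2}{t^2}\,ds\le\mu(\Gamma).
\]
Hence $f\in H^1(0,1)$. By continuity, \eqref{low} then holds for all $0<s<s'<1$. Lebesgue's differentiation theorem gives $\mu\ge\kappa|f'|^2\delta_\Gamma$. This measure and $|\nabla\zeta|^2dx$ are mutually singular, so (a) follows.

\subsection{Construction of the correction}

We prove (b). If $\kappa=\infty$, every $\zeta\in D_\Gamma$ belongs to $D_{F_\eps}$ for small $\eps$, and we take $\zeta_\eps=\zeta$.

Let $\kappa<\infty$. Consider the smooth functions $\zeta$ with compactly supported gradient such that
\begin{equation}\label{class}
\zeta(x)=f(x_1)\ \text{ in a neighborhood $\mathcal N$ of }\Gamma,\qquad f'\in C_c^\infty(0,1).
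\end{equation}
They are dense in $V_\kappa$. Indeed, let $\zeta\in\dot H^1$ have a trace $f\in H^1(0,1)$, which we extend to $\R$ by constants. Then $\zeta-\eta f(x_1)\in V_\Gamma$ is a limit of elements of $D_\Gamma$, and $f'$ is a limit in $L^2(0,1)$ of elements of $C_c^\infty(0,1)$. For $\kappa=0$, we also use that such $\zeta$ are dense in $\dot H^1$.

By \eqref{kappa} and Lemma~\ref{lem:loc}, there are admissible $\chi_\eps$, with gradient supported in $L$, such that $\ell^{-1}\int_Y|\nabla\chi_\eps|^2\to\kappa$. Normalize them by $\bar\chi_\eps(0)=0$. Then $|\bar\chi_\eps|\le C\sqrt\delta$, and Wirtinger's inequality shows that $\chi_\eps\to0$ in $L^2_\loc$.

Put $X_\eps=x_1+\chi_\eps$. Given $\zeta$ as in \eqref{class}, take $\eta_1\in C_c^\infty(\mathcal N)$ with $0\le\eta_1\le1$ and $\eta_1=1$ near $\Gamma$. Define
\[
\zeta_\eps=\zeta+\eta_1\big(f(X_\eps)-f(x_1)\big).
\]
For small $\eps$ we have $\zeta_\eps=f(X_\eps)$ near $F_\eps$, so $\zeta_\eps\in D_{F_\eps}$. Moreover $\zeta_\eps-\zeta\to0$ in $L^2$, and
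\[
\nabla(\zeta_\eps-\zeta)=\eta_1f'(X_\eps)\nabla\chi_\eps+o(1)\quad\text{in }L^2(\R^2).
\]
Since $X_\eps(x+\ell e_1)=X_\eps(x)+\ell$, we have
\[
\int_{\R^2}f'(X_\eps)^2|\nabla\chi_\eps|^2=\frac1\ell\int_Y|\nabla\chi_\eps|^2\ \ell\sum_{k\in\mathbb Z}f'(X_\eps+k\ell)^2\longrightarrow\kappa\int_0^1|f'|^2,
\]
because the Riemann sums converge uniformly with respect to the shift. Thus $\zeta_\eps\wto\zeta$ and
\[
\limsup\|\zeta_\eps\|^2=\|\zeta\|^2+\limsup\|\zeta_\eps-\zeta\|^2\le a_\kappa(\zeta,\zeta).
\]
This completes the proof of Proposition~\ref{pr:screen}. \qed

\section{Inclusions of fixed shape}\label{sec:lattice}

We begin with an estimate used in both geometries. Suppose that $(\pm1,0)\in\K$ and $d<\eps/4$. Let $z$ be the midpoint between the centers of two horizontally adjacent inclusions. Let $\zeta$ be smooth, with constant values $c$ and $c'$ on these inclusions.

By connectedness, each circle of center $z$ and radius $r\in[d,\eps/4]$ meets both inclusions. The variation of $\zeta$ on this circle is therefore at least $2|c-c'|$. Applying the Cauchy--Schwarz inequality and integrating in $r$, we get
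\begin{equation}\label{circles}
\int_{B(z,\eps/4)}|\nabla\zeta|^2\ge\frac2\pi\,|c-c'|^2\ln\frac\eps{4d}.
\end{equation}

\subsection{Inclusions distributed on the segment}

We prove Theorem~\ref{th:value}. If $\chi$ is admissible, the values of $X=x_1+\chi$ on consecutive inclusions differ by $\ell$. By periodicity,
\begin{equation}\label{strip}
\frac1\ell\int_{Y\cap\{|x_2|<\eps\}}|\nabla\chi|^2=\frac1\ell\int_{Y\cap\{|x_2|<\eps\}}|\nabla X|^2-2\eps .
\end{equation}
For upper bounds, we may use Lipschitz functions $X$ which are constant on each inclusion. Indeed, near an inclusion where $X=c$, replace $X-c$ by $\operatorname{sign}(X-c)(|X-c|-\sigma)_+$, using a fixed cutoff. Then mollify and let $\sigma\to0$.

\smallskip
\noindent{\bf Proof of (i).}
Put $\tau=2d/\eps$. On the line $x_2=\eps y/2$, the gap between two inclusions has length $\frac\eps2(g(y)+\tau)$. Applying the Cauchy--Schwarz inequality in each gap and using \eqref{strip}, we get
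\begin{equation}\label{Ilow}
\kappa_\eps\ge\ell\int_{-1}^1\frac{dy}{g+\tau}-2\eps\ge I_\eps-2\eps .
\end{equation}

For the upper bound, let $r_-(y)$ and $r_+(y)$ be the extreme abscissas of the section of $\K$ at height $y$. The set $Z=\{g=0\}$ is compact, possibly empty. For $y\in Z$, the curve $\partial\K$ has a vertical tangent at $(\pm1,y)$. Hence $r_\pm$ are $C^1$ near $Z$, and $r_\pm'=0$ on $Z$. For $n\ge1$, define the $n$-Lipschitz functions
\[
R_\pm(y)=\pm\max\Big(0,\ \max_{(x',y')\in\K}\big(\pm x'-n|y-y'|\big)\Big).
\]
Then $\K\subset\{R_-(y)\le x\le R_+(y)\}$, and $R_\pm=0$ for $|y|\ge2$. The function $G=2-R_++R_-\ge0$ vanishes exactly on $Z$. We fix $n$ so large that $R_\pm=r_\pm$ near $Z$.

We work in the variables $(x,y)$ of $\K$, in which the period is $2+\tau$. Define
\[
X=0\ \text{ for }R_-\le x\le R_+,\qquad X=(2+\tau)\,\frac{x-R_+}{G+\tau}\ \text{ for }R_+\le x\le2+\tau+R_-,
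\]
and extend $X$ so that $X-x$ is periodic. Then $X=x$ for $|y|\ge2$. In the gap, $|\partial_yX|\le\max|R_\pm'|\,|\partial_xX|$. Returning to the original variables, we find
\[
\kappa_\eps\le\ell\int_{-2}^2\frac{1+\max|R_\pm'|^2}{G+\tau}\,dy .
\]
Let $\sigma>0$. In a neighborhood of $Z$ we have $G=g$ and $|R_\pm'|^2\le\sigma$. Outside it, $G$ is bounded below. Since $\ell=\eps(1+\tau/2)$, we conclude that
\begin{equation}\label{Iup}
\kappa_\eps\le(1+\sigma)I_\eps+C_\sigma\eps .
\end{equation}
Together with \eqref{Ilow}, this proves (i).

\smallskip
\noindent{\bf Proof of (ii).}
By \eqref{circles} and \eqref{strip}, $\kappa_\eps\ge\frac2\pi\ell\ln\frac{\eps}{4d}-2\eps$ when $d<\eps/4$.

\smallskip
\noindent{\bf Proof of (iii).}
If $d\ge\eps/100$, a cutoff at distance $\eps/300$ from each inclusion gives $\kappa_\eps=O(\eps)$. In this case $\eps|\ln d|$ also tends to $0$. We now assume $d<\eps/100$.

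In $B(z,\eps/4)$, the two inclusions are sectors of aperture $\alpha$ with vertices $z\pm(d/2,0)$. For $d\le r\le\eps/4$, the circle of radius $r$ contains two arcs joining them, each of angle at most $\pi-\alpha+Cd/r$. The argument leading to \eqref{circles} now gives
\[
\kappa_\eps\ge\frac{2\ell}{\pi-\alpha}\ln\frac\eps d-C\eps .
\]

For the converse, use polar coordinates $(r,\varphi)$ around $z$. Let $\Theta(\varphi)$ equal $1$ for $|\varphi|\le\alpha/2$, equal $0$ for $|\varphi-\pi|\le\alpha/2$, and be affine on the two remaining arcs. For $d/4\le r\le\eps/4$, take $X=z_1+\ell(\Theta-\frac12)$. This function has energy $\frac{2\ell^2}{\pi-\alpha}\ln\frac\eps d$. For $r<d/4$, interpolate linearly in $r$, at a cost $O(\eps^2)$.

Outside these disks, prescribe the corresponding constants on the inclusions, and $X=x_1$ for $|x_2|\ge\eps$. Together with the values on the circles $r=\eps/4$, these data have a Lipschitz constant independent of $\eps$ and $d$. A periodic Lipschitz extension of $X-x_1$ therefore costs $O(\eps^2)$ per period. Hence $\kappa_\eps=\frac{2}{\pi-\alpha}\eps\ln\frac\eps d+O(\eps)$, which proves (iii). \qed

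\subsection{Inclusions distributed on the square}

We prove Proposition~\ref{pr:square}. In both cases, the inequality $\mu\ge|\nabla\zeta|^2dx$ is lower semicontinuity.

In case (i), only (b) needs a proof. Take $\varphi\in C_c^\infty((-1,1)^2)$ equal to $1$ near $[-\frac12,\frac12]^2$. For $\zeta\in C_c^\infty(\R^2)$, the function
\[
\zeta_\eps=\zeta+\sum_{i,j}\varphi\Big(\frac{x-z_{i,j}^\eps}\eps\Big)\big(\zeta(z_{i,j}^\eps)-\zeta\big)
\]
belongs to $D_{F_\eps}$ for small $\eps$, and $\|\zeta_\eps-\zeta\|\le CN_\eps\eps\to0$.

In case (ii), statement (b) holds with $\zeta_\eps=\zeta\in D_Q$. For (a), we may assume $\zeta_\eps\in D_{F_\eps}$. Let $c_{i,j}$ be the value of $\zeta_\eps$ on $\K_{i,j}^\eps$. The estimate \eqref{circles} applies to horizontal and to vertical neighbors, and the disks involved are disjoint. By the discrete Poincar\'e inequality, the mean $\bar c$ of the $c_{i,j}$ satisfies
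\[
N_\eps^{-2}\sum_{i,j}|c_{i,j}-\bar c|^2\le C\sum_{\text{neighbors}}|c-c'|^2\le\frac{C\|\zeta_\eps\|^2}{\ln(\eps/4d)}\longrightarrow0 .
\]
Let $q_{i,j}=z_{i,j}^\eps+[-\frac\eps2,\frac\eps2]^2$. Every vertical section of $q_{i,j}$ meets $\K^\eps_{i,j}$, so
\[
\|\zeta_\eps-c_{i,j}\|_{L^2(q_{i,j})}\le\eps\|\nabla\zeta_\eps\|_{L^2(q_{i,j})}.
\]
The squares $q_{i,j}$ cover $Q$ up to a set of measure $o(1)$. Hence $\zeta_\eps-\bar c\to0$ in measure on $Q$. The limit $\zeta$ is thus constant on $Q$, that is, $\zeta\in V_Q$. \qed

\section{Uniqueness for generic data}\label{sec:generic}

The case $\kappa=0$ is Yudovich's theorem. Let $K=K_\kappa$ with $0<\kappa\le\infty$, or $K=K_Q$, and let $S$ and $\Sigma$ be as in Lemma~\ref{lem:reg}.

A solution can lose its Lipschitz regularity only through particles that reach $\Sigma$ or touch $S$ tangentially. We show that such particles occupy a small area, and we remove the vorticity that they carry. This changes the flow, so the set to be removed is found by a fixed point argument.

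\begin{proposition}\label{pr:dense}
Let $w_0$ be Lipschitz with compact support, and let $T,\sigma>0$. There is a measurable $m:\R^2\to[0,1]$ with $\int_{\R^2}(1-m)\le\sigma$ such that \eqref{Euler}, with initial vorticity $mw_0$, has a compactly supported solution which is Lipschitz on $[0,T]\times\R^2$.
\end{proposition}

\subsection{Construction of Lipschitz solutions}

Let $\supp w_0\subset B_R$ with $R\ge4$, and let $M=\|w_0\|_{L^\infty}$. By \eqref{est1}, there is $C_0$ such that $|K[\omega]|\le C_0$ outside $B_3$ whenever $|\omega|\le M$ and $\|\omega\|_{L^1}\le\|w_0\|_{L^1}$. Put $R'=R+C_0T+1$, and let $C_1$ be an upper bound for $M\|K[\omega]\|_{L^2(B_{R'})}$ over the same $\omega$.

Let $\mathcal C$ be the set of maps $\omega:[0,T]\to L^2$ which satisfy \eqref{time} and
\[
|\omega(t)|\le M\one_{B_{R'}},\qquad\|\omega(t)\|_{L^1}\le\|w_0\|_{L^1}.
\]
It is a compact convex subset of $C([0,T];H^{-1}(\R^2))$.

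The map $\omega\mapsto u=K[\omega]$ is continuous from $\mathcal C$ to $C([0,T];L^2_\loc)$. By Lemma~\ref{lem:reg} and Ascoli's theorem, it is also continuous for uniform convergence in $(t,x)$ on each side of $S$, locally away from $\Sigma$. Since $\mathcal C$ is compact, these velocities are equicontinuous on such sets, and
\begin{equation}\label{tips}
e(r):=\sup_{\omega\in\mathcal C}\ \sup_{t\le T}\|u(t)\|_{L^2(\{\dist(\cdot,\Sigma)\le2r\})}\longrightarrow0\quad\text{as }r\to0 .
\end{equation}

\smallskip
\noindent{\bf Step 1: the flow outside the grazing set.}
For $\omega\in\mathcal C$, consider the closed set
\[
\mathcal G=\big([0,T]\times\Sigma\big)\cup\{(t,x):\ x\in S\setminus\Sigma,\ u(t,x)\cdot n=0\},
\]
and let $U$ be its complement in $[0,T]\times\R^2$. Near a point of $U$ with $x\notin S$, the field $u$ is log-Lipschitz.

Near a point of $U$ with $x\in S$, the field is log-Lipschitz on each side, and $|u\cdot n|\ge c>0$. Trajectories exist there and cross $S$ at most once. Let $X$ and $\tilde X$ be two of them. Osgood's estimate applies while they are on the same side. If they are on opposite sides from time $t_1$ on, this lasts for a time at most $|X-\tilde X|(t_1)/c$. Meanwhile their distance is multiplied by at most $1+2\sup|u|/c$.

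Consequently $u$ has a unique maximal flow $X_t(x)$ in $U$. Along compact sets of trajectories, $X_t$ and its inverse are H\"older continuous in $x$, uniformly in $t$. They are Lipschitz if $u$ is locally Lipschitz on each side of $S$, uniformly in $t$.

By uniqueness and Ascoli's theorem, compact pieces of trajectories in $U$ depend continuously on $\omega\in\mathcal C$. For the same reason, the flow is the local uniform limit of the flows of the mollified fields, forward and backward in time. These fields are divergence free and remain transversal. Hence $X_t$ preserves area.

\smallskip
\noindent{\bf Step 2: a cutoff of the grazing set.}
Let $\varphi\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. We choose small parameters $r$, $\nu$, $\delta$, in this order and independently of $\omega\in\mathcal C$. Put $b_0(x)=\varphi(\dist(x,\Sigma)/r)$.

Consider the $j$-th side of $S$, in coordinates where it is $(0,1)\times\{0\}$. Let $\vartheta$ be a cutoff equal to $1$ on $[r/2,1-r/2]$ and supported in $[r/4,1-r/4]$. Let $v(t,x_1)=u_2(t,x_1,0)$, extended constantly in time outside $[0,T]$. By equicontinuity, we can mollify $v$ in $(t,x_1)$ at a fixed scale and obtain $\tilde v$ with $|\tilde v-v|\le\nu/2$ on $[0,T]\times\supp\vartheta$. For $\delta$ small we also have $|u_2-v|\le\nu/2$ when $x_1\in\supp\vartheta$ and $|x_2|\le2\delta$. Define
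\[
b_j(t,x)=\vartheta(x_1)\,\varphi(x_2/\delta)\,\varphi(\tilde v(t,x_1)/\nu),\qquad b=\max_{j\ge0}b_j .
\]
The function $b$ is Lipschitz, and it equals $1$ in a neighborhood of $\mathcal G$. It depends continuously on $\omega$ in the uniform norm.

For $j\ge1$, we have $|u_2|\le3\nu$ on the support of $b_j$. So the term of $u\cdot\nabla b_j$ in which $\varphi(x_2/\delta)$ is differentiated has integral at most $CT\nu$. The other terms of $\partial_tb_j+u\cdot\nabla b_j$ are bounded independently of $\delta$, and they are supported in a set of measure $O(\delta)$. Using \eqref{tips} for $b_0$, we get
\begin{equation}\label{flux}
\sum_{j\ge0}\Big(\int b_j(0,x)\,dx+\int_0^T\!\!\int|\partial_tb_j+u\cdot\nabla b_j|\Big)\le C\big(r^2+Te(r)+T\nu\big)+C_{r,\nu}\,\delta .
\end{equation}
We fix the parameters so that the right-hand side is at most $\sigma$.

\smallskip
\noindent{\bf Step 3: the fixed point.}
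Define
\[
m(x)=1-\sup_tb(t,X_t(x)),
\]
where the supremum is over the life span of the trajectory. Set $m(x)=0$ if $(0,x)\in\mathcal G$. A trajectory which does not exist up to time $T$ must approach $\mathcal G$, so $m(x)=0$ in that case too. Integrating $\partial_tb_j+u\cdot\nabla b_j$ along trajectories, and using \eqref{flux} and the preservation of area, we find $\int(1-m)\le\sigma$.

Define $\omega'(t,X_t(x))=m(x)w_0(x)$ when $m(x)>0$, and $\omega'=0$ elsewhere. For every test function $\phi$,
\begin{equation}\label{push}
\int\omega'(t)\phi=\int m(x)w_0(x)\phi(X_t(x))\,dx .
\end{equation}
Hence $\partial_t\omega'+\dv(u\omega')=0$. By the choice of $R'$ and $C_1$, we have $\omega'\in\mathcal C$.

We check that $\omega\mapsto\omega'$ is continuous. Let $\omega_k\to\omega$ in $\mathcal C$, and fix $x$.
\begin{itemize}
\item If $b(0,x)=1$, then $m_k(x)\to0=m(x)$.
\item Otherwise, follow the trajectory of $x$ until the first time at which $b=1$, or until $T$ if there is no such time. This piece of trajectory is compact in $U$, so the trajectories of $u_k$ converge to it uniformly. In both cases $m_k(x)\to m(x)$. If $m(x)>0$, then $X^k_t(x)\to X_t(x)$ for all $t\le T$.
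\end{itemize}
Dominated convergence in \eqref{push}, together with \eqref{time}, gives $\omega_k'\to\omega'$ in $\mathcal C$. By Schauder's theorem there is a fixed point $\omega=\omega'$. It solves \eqref{Euler} on $[0,T]$ with initial vorticity $mw_0$.

\smallskip
\noindent{\bf Step 4: regularity.}
Let $A$ be the closure of $\{m>0\}\cap B_R$. The trajectories starting from $\{m>0\}\cap B_R$ stay in the closure of $\{b<1\}\cap([0,T]\times B_{R'})$, which is a compact subset of $U$. By Step 1, the flow is defined up to time $T$ on a compact neighborhood $A'$ of $A$. On $A'$, the maps $X_t$ are H\"older continuous with H\"older inverses, uniformly in $t$.

Since $b$ is Lipschitz, $m$ is H\"older on $A'$. Also, $mw_0$ vanishes outside $A$. Thus $\omega(t)$ is H\"older on $\R^2$, uniformly in $t$. By Lemma~\ref{lem:reg}, $u$ is then Lipschitz on each side of $S$, locally away from $\Sigma$ and uniformly in $t$.

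Repeating the argument, we see that the flow is bi-Lipschitz on $A'$ and that $\omega(t)$ is Lipschitz, uniformly in $t$. Finally, $u$ is bounded on the support of $\omega$, so $\partial_t\omega=-u\cdot\nabla\omega$ is bounded. This proves Proposition~\ref{pr:dense}. \qed

\subsection{Stability and conclusion}

Let $(\bar u,\bar\omega)$ be a solution given by Proposition~\ref{pr:dense}. Let $(u,\omega)$ be any weak solution with initial vorticity in $\mathcal X$. We use $\bar\omega$ as a test function in the equation for $\omega$. Since $\int\bar\omega\,(u-\bar u)\cdot\nabla\bar\omega=0$, we get
\[
\frac d{dt}\int\omega\bar\omega=\int(\omega-\bar\omega)(u-\bar u)\cdot\nabla\bar\omega .
\]
Both $L^2$ norms are constant, and both supports lie in a fixed disk for $t\le T$. By \eqref{est2} and Gronwall's lemma,
\begin{equation}\label{stab}
\sup_{t\le T}\|\omega(t)-\bar\omega(t)\|_{L^2}\le\exp\big(CT\|\nabla\bar\omega\|_{L^\infty}\big)\,\|\omega(0)-\bar\omega(0)\|_{L^2}.
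\end{equation}

For integers $T,k\ge1$, let $\mathcal O_{T,k}$ be the set of data in $\mathcal X$ which have a neighborhood with the following property: any two weak solutions starting in it stay within $L^2$ distance $1/k$ on $[0,T]$. This set is open. By \eqref{stab}, it contains all the data $mw_0$ given by Proposition~\ref{pr:dense} for Lipschitz $w_0\in\mathcal X$. These data are dense in $\mathcal X$.

By Baire's theorem, $\bigcap_{T,k}\mathcal O_{T,k}$ is a dense $G_\delta$ set, and uniqueness holds on it. Existence follows from Theorem~\ref{th:screen}, since every value of $\kappa$ is attained by a row of disks. All convergent subsequences in Theorem~\ref{th:screen} then have the same limit, so the whole family converges.

For the square, associate with $\omega_0\in\mathcal X$ the solutions starting from $\omega_0^*$. The map $\omega_0\mapsto\omega_0^*$ is continuous, and $(m\omega_0)^*=m\omega_0^*$. The Lipschitz data which vanish near $\partial Q$ are dense in $\mathcal X$, and for them $\omega_0^*$ is Lipschitz. The same argument therefore applies, and Theorem~\ref{th:generic} is proved. \qed

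\section{Final remarks and comments}\label{sec:final}

\subsection{Several rows}

Following \cite[Section 5.2]{LM}, stack $n_\eps$ rows of $C^1$ inclusions with vertical period $2\eps$, where $n_\eps\eps\to0$. This is a screen. The proofs of \eqref{Ilow} and \eqref{Iup} involve only the strip of half-width $\eps$ around a row, so the bounds add up:
\[
n_\eps(I_\eps-2\eps)\le\kappa_\eps\le n_\eps\big((1+\sigma)I_\eps+C_\sigma\eps\big).
\]
Theorem~\ref{th:screen} thus applies with $\kappa=\lim n_\eps I_\eps$. This covers the critical case left out of \cite[Corollary 5.1]{LM}.

\subsection{Existence for rough obstacles}\label{sec:rough}

Let $F\subset B_2$ be compact with connected complement. Write it as a decreasing intersection of sets $F_n$, each a finite union of disjoint smooth closed Jordan domains. The spaces $V_{F_n}$ increase and their union is dense in $V_F$, so $P_{F_n}\to P_F$ strongly. The argument of Section~\ref{sec:limit}, applied to the classical solutions outside $F_n$, gives a solution of \eqref{Euler} for $K_F$ with initial vorticity $\omega_0\one_{\R^2\setminus F}$. It vanishes on $F$, and the bounds on its $L^p$ norms follow by lower semicontinuity.

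\subsection{What is not proved}

Two questions remain open. First, we do not know whether $(E_\kappa)$, for $\kappa>0$, has a unique solution for \emph{every} bounded initial vorticity. The same holds for the Euler system outside the square. For data outside the residual set of Theorem~\ref{th:generic}, we only obtain convergence along subsequences.

Second, we do not treat the critical regime $d_\eps/\eps\to c\in(0,\infty)$ on the square. There the velocity oscillates on a set of positive area, and the strong convergence used in Step 3 of Section~\ref{sec:limit} fails. For that regime we refer to the conditional result of \cite{DG}.

\end{document}
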